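\documentclass[aps, nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Monodromy and Resummed Phase Integrals for Pair Production from General Reissner-Nordstr\"om Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To obtain the pair production and absorption in the whole exterior of a charged black hole, where the mode equation is of confluent Heun type, we combine the horizon monodromy with phase integrals. We find exact formulas for a scalar of any mass, charge and angular momentum around any Reissner-Nordstr\"om black hole, extremal or not, at all propagating frequencies except at most two. The formulas contain only the horizon exponent, the barrier action and Borel sums of phase-integral series. These sums converge at the physical value of Planck's constant, and can be written as convergent series whose coefficients are built from elliptic integrals. The proof rests on showing that the WKB phase maps the upper half of the radial plane one-to-one onto a half-plane with two half-strips removed. Three cases result for modes with a barrier, and in one of them the all-orders barrier integral alone fixes the exact mean number. We then recover the known near-horizon formulas as checks.
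\end{abstract}

\maketitle

\section{Introduction}

A charged black hole loses charge through two nonperturbative processes, the Schwinger mechanism~\cite{Schwinger} and the Hawking radiation~\cite{Hawking, Gibbons}. Both are governed by one connection coefficient of the radial wave equation. Below the superradiant threshold it gives the mean number of spontaneously produced pairs, and above the threshold it gives the greybody factor.

Following the monodromy approach of Castro et al.~\cite{Castro}, Chen, Ishige, Kim, Takayasu and Wei~\cite{CIKTW} expressed the mean number through the local exponents whenever the mode equation is a Riemann differential equation. For Reissner-Nordstr\"om (RN) black holes this covers the near-extremal throat~\cite{Chen2012} and a particle of minimal energy in static balance. They left open the general RN black hole, which has an irregular singular point and an accessory parameter. They also suggested that the monodromy completes the phase-integral method~\cite{KimPage}.

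Several representations of the general problem are now available. The series of Mano, Suzuki and Takasugi~\cite{MST} and the Painlev\'e V formulation~\cite{CunhaNovaes} are exact, but one must first solve transcendental equations for the monodromy data. The connection formula of Bonelli, Iossa, Panea Lichtig and Tanzini~\cite{BILT} is a series in the product of the momentum and the distance between the horizons. Its latest application to RN black holes deals with the apparent poles of this series by a resummation~\cite{BPT}. Rakic~\cite{Rakic} matched it to the WKB spectrum~\cite{Khriplovich} and obtained an approximate formula at large charge near extremality. Exact WKB analysis has been applied to quasi-normal modes~\cite{Miyachi, HatsudaShiga, LoChiatto}, and to deciding when a Borel sum reconstructs a holographic correlator~\cite{GrassiJia}.

In this paper we show that the monodromy and the phase integrals together determine the exact mean number for the general RN black hole. No small parameter is assumed and no monodromy parameter has to be solved for. The simplest of the formulas is
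\begin{equation} \label{eq:intro}
\mathcal{N} = \frac{1 - \e^{-\beta}}{\mathcal{X} + \e^{-\beta}}, \qquad \beta = \frac{|\omega - qQ/r_+|}{T_H},
\end{equation}
where $\mathcal{X}$ is the Borel sum of the exponential of the all-orders barrier integral~\cite{Dunham, IyerWill}. It holds whenever one explicit real period is positive. We give the formulas for the other modes as well, and prove that the list of cases is complete.

The local tools are not new. Borel summability away from Stokes curves and the associated factorial series are due to Dunster, Lutz and Sch\"afke~\cite{DLS} and Nemes~\cite{Nemes}. Expressing monodromy by Wronskians along WKB trajectories is the method of Refs.~\cite{Voros, GMN, IwakiNakanishi, Allegretti}, and contours passing behind the horizon were used for greybody factors at large imaginary frequency by Neitzke~\cite{Neitzke}. What we add is the global geometry of the RN problem for all parameters, and the resulting formulas at the physical coupling.

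In section~\ref{sec:General}, we impose the boundary conditions and sum the phase-integral series along a straight line in the plane of the WKB phase. In section~\ref{sec:RN}, we show that suitable lines always exist and derive the mean number case by case. In section~\ref{sec:Riemann}, we compare with the exactly solvable near-horizon models. In section~\ref{sec:Conclusion}, we discuss the scope and the limitations of the results.

\section{Phase Integrals and Boundary Conditions} \label{sec:General}

\subsection{Liouville Form of the Radial Equation} \label{subsec:Liouville}

Consider a scalar of mass $m \ge 0$ and charge $q$ around an RN black hole with $0 < |Q| \le M$, horizons $r_\pm = M \pm \sqrt{M^2 - Q^2}$ and potential $A_t = -Q/r$. For a mode $\e^{-i\omega t} Y_{ln} R(r)$ with $\omega > m$, the Klein-Gordon equation is the case $\zeta = 1$ of
\begin{equation} \label{eq:radial}
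\Delta (\Delta R')' + \left( \zeta^2 P + \frac{\Delta}{4} \right) R = 0, \qquad P = K^2 - \Delta \left[ m^2 r^2 + \left( l + \tfrac12 \right)^2 \right],
\end{equation}
where $\Delta = (r - r_+)(r - r_-)$, $K = \omega r^2 - qQr$, and a prime denotes $d/dr$. The parameter $\zeta$ plays the role of $1/\hbar$. All results below hold for every $\zeta > 0$. We assume $K(r_\pm) \neq 0$, that is, $\omega \neq qQ/r_\pm$, and define
\begin{equation} \label{eq:exponents}
\alpha_\pm = \frac{|K(r_\pm)|}{r_+ - r_-}, \qquad \beta = 4\pi \zeta \alpha_+, \qquad k = \sqrt{\omega^2 - m^2}, \qquad \eta = \frac{2M\omega^2 - Mm^2 - \omega qQ}{k}.
\end{equation}
With $T_H = (r_+ - r_-)/4\pi r_+^2$ and $\zeta = 1$, this $\beta$ is the one in~\eqref{eq:intro}.

Let $p = \sqrt{P}$ and $p^{1/2}$ be positive just outside $r_+$, and continue them by passing above all real zeros and singular points. The Liouville transformation
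\begin{equation}
w = \int^r \frac{p}{\Delta} \, dr, \qquad \psi = p^{1/2} R,
\end{equation}
with $w$ real just outside $r_+$, gives
\begin{equation} \label{eq:Liouville}
\partial_w^2 \psi + (\zeta^2 - V) \psi = 0, \qquad V = \frac{\Delta (\Delta P')'}{4P^2} - \frac{5 \Delta^2 P'^2}{16 P^3} - \frac{\Delta}{4P}.
\end{equation}
The potential $V$ is $O(\Delta)$ at the horizons and $O(r^{-2})$ at infinity. We write $[\psi_1, \psi_2] = \psi_1 \partial_w \psi_2 - \psi_2 \partial_w \psi_1$ for the constant Wronskian, so that $[\e^{-i\zeta w}, \e^{i\zeta w}] = 2i\zeta$.

The singular points lie at $w = \infty$ and are of two kinds.
\begin{itemize}
\item At a nondegenerate horizon $r_j$, the function $w$ is a real multiple of $\log(r - r_j)$ plus a holomorphic function. Hence $V$ is holomorphic on a whole left or right half-plane of $w$, and decays exponentially in $|\re w|$. The Frobenius solutions are $\e^{\pm i\zeta w} [1 + O(r - r_j)]$ throughout this half-plane.
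\item At infinity, $\pm w = kr + \eta \log r + \mathrm{const} + O(1/r)$. This relation is invertible for large $|w|$ in any sector, and $V = O(w^{-2})$. The same holds at an extremal horizon, with $1/(r - M)$ in place of $r$. At such a point of rank one, each of the formal solutions $\e^{\pm i\zeta w} [1 + O(1/w)]$ is asymptotic to a unique solution in any closed half-plane in whose interior it decays (Ref.~\cite{Olver}, Chap.~7, Theorem~2.1).
\end{itemize}
We denote by $u_\pm$, $f_\pm$ and $g_\pm$ the solutions with $\psi \, \e^{\mp i\zeta w} \to 1$ as $r \downarrow r_+$, $r \downarrow r_-$ and $r \to +\infty$, respectively, along the real axis. They are these Frobenius and asymptotic solutions.

\subsection{Connection Matrix of Pair Production}

Let $G$ be an outgoing solution with $R \simeq |p|^{-1/2} \exp(i\zeta \int^r |p| \, dr/\Delta)$ at infinity, and let $G^*$ be the solution whose radial function $R$ is the complex conjugate for $r > r_+$. Since~\eqref{eq:radial} is real and the flux is conserved,
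\begin{equation} \label{eq:connection}
G = a u_+ + b u_-, \qquad G^* = \bar{b} u_+ + \bar{a} u_-, \qquad |a|^2 - |b|^2 = 1.
\end{equation}
In the notation of Ref.~\cite{CIKTW}, $a = \mathcal{I}/\mathcal{T}$ and $b = \mathcal{R}/\mathcal{T}$. The wave entering the future horizon is $u_+$ if $K(r_+) < 0$ and $u_-$ if $K(r_+) > 0$. Therefore the mean number of pairs and the greybody factor are
\begin{equation} \label{eq:NGamma}
\mathcal{N} = \frac{1}{|b|^2} \quad (\omega < qQ/r_+), \qquad \Gamma = \frac{1}{|a|^2} = \frac{1}{1 + |b|^2} \quad (\omega > qQ/r_+).
\end{equation}
The task is to compute $|b|^2$.

\subsection{Borel Sum along a Descending Line} \label{subsec:Borel}

We call
\begin{equation}
\gamma: \quad w = w_0 + \e^{i\theta} x, \qquad x \in \mathbb{R}, \qquad -\pi < \theta < 0,
\end{equation}
a \emph{descending line} if $V$ is holomorphic in a strip $|\im x| < d$ and obeys $|V| \le C/(1 + |x|^2)$ there. Put
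\begin{equation}
z = 2i\zeta \e^{i\theta}, \qquad \re z > 0.
\end{equation}
There are unique solutions $\psi_\mathrm{i} \simeq \e^{i\zeta w}$ as $x \to -\infty$ and $\psi_\mathrm{f} \simeq \e^{-i\zeta w}$ as $x \to +\infty$, because each decays at its own end. We define the connection coefficient of the line by
\begin{equation} \label{eq:defF}
[\psi_\mathrm{f}, \psi_\mathrm{i}] = 2i\zeta F_\gamma.
\end{equation}

The phase-integral series is obtained by inserting $\partial_w \log \psi = i\zeta + \sum_{n \ge 1} Y_n (2i\zeta)^{-n}$ into~\eqref{eq:Liouville}, which gives
\begin{equation} \label{eq:Y}
Y_1 = V, \qquad Y_{n+1} = -\partial_w Y_n - \sum_{j=1}^{n-1} Y_j Y_{n-j}.
\end{equation}
The even part of the series is $-\frac12 \partial_w \log(i\zeta + \text{odd part})$, and it integrates to zero along $\gamma$. We thus have the formal series
\begin{equation} \label{eq:formal}
\hat{F}_\gamma = \exp \left[ \sum_{j \ge 0} (2i\zeta)^{-2j-1} \int_\gamma Y_{2j+1} \, dw \right] = 1 + \sum_{n \ge 1} c_n (2i\zeta)^{-n}.
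\end{equation}
The first three integrals are $\int V dw$, $-\int V^2 dw$ and $\int [(\partial_w V)^2 + 2V^3] dw$. Each $Y_{2j+1} dw$ is a rational function of $r$ times $dr/p$, and is holomorphic at the horizons and at infinity. Since $P$ is quartic, the $c_n$ are polynomials in elliptic integrals.

We will show that \emph{the Borel transform}
\begin{equation} \label{eq:Borel}
B(s) = \sum_{n \ge 0} c_{n+1} \e^{i(n+1)\theta} \frac{s^n}{n!}
\end{equation}
\emph{converges near $s = 0$, continues holomorphically to $|\im s| < d$, and satisfies, with $N = \pi C$,}
\begin{equation} \label{eq:Laplace}
|B(s)| \le N \e^{2\sqrt{N|s|}} \quad (\re s \ge 0), \qquad F_\gamma = 1 + \int_0^\infty \e^{-zs} B(s) \, ds \quad \text{for every } \zeta > 0.
\end{equation}
The argument is that of Refs.~\cite{DLS, Nemes}, carried from one end of the line to the other.

Write $\psi_\mathrm{i} = \e^{i\zeta w} \chi(x)$ and $U = \e^{2i\theta} V$. Then $\partial_x^2 \chi + z \partial_x \chi = U\chi$, and
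\begin{equation} \label{eq:Volterra}
\chi(x) = 1 + \int_{-\infty}^x \frac{1 - \e^{-z(x-y)}}{z} \, U(y) \chi(y) \, dy.
\end{equation}
Evaluating~\eqref{eq:defF} as $x \to +\infty$ gives $F_\gamma = \chi(+\infty)$. The kernel in~\eqref{eq:Volterra} equals $\int_0^{x-y} \e^{-zs} ds$. Hence the iterates are the Laplace transforms of
\begin{equation} \label{eq:iterates}
B_0(x,s) = \int_{-\infty}^{x-s} U(y) \, dy, \qquad B_{n+1}(x,s) = \int_0^s dt \int_{-\infty}^{x-s+t} U(y) B_n(y,t) \, dy.
\end{equation}
Take $t$ on the segment $[0,s]$ and $y$ on a horizontal ray. If $(x,s)$ lies in the domain $|\im x| < d$, $|\im(x-s)| < d$, then so does $(y,t)$, and every $B_n$ is holomorphic in this domain.

Let $\nu(X) = \int_{-\infty}^X C \, dy/(1+y^2) \le N$. Induction gives
\begin{equation} \label{eq:bounds}
|B_n| \le N^{n+1} \frac{|s|^n}{n!} \quad \text{for all } s, \qquad |B_n| \le \frac{\nu(\re x)^{n+1}}{(n+1)!} \frac{|s|^n}{n!} \quad \text{for } \re s \ge 0,
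\end{equation}
where the second bound uses $\re y \le \re x$. Thus $B(x,s) = \sum_n B_n(x,s)$ is holomorphic and obeys the bound in~\eqref{eq:Laplace}, and $\chi = 1 + \int_0^\infty \e^{-zs} B(x,s) ds$ whenever $\re z > 0$. By~\eqref{eq:iterates}, $B(x,s)$ tends to zero as $x \to -\infty$ and to a limit as $x \to +\infty$, locally uniformly in $|\im s| < d$. Dominated convergence shows that $F_\gamma - 1$ is the Laplace transform of this limit.

It remains to identify the Taylor coefficients. From~\eqref{eq:iterates},
\begin{equation}
(\partial_x + \partial_s) B(x,s) = \int_{-\infty}^x U(y) B(y,s) \, dy.
\end{equation}
So the functions $\chi_0 = 1$ and $\chi_n = \partial_s^{n-1} B(x,0)$ obey $\partial_x \chi_{n+1} + \partial_x^2 \chi_n = U\chi_n$, and vanish at $x = -\infty$ for $n \ge 1$. These conditions determine the formal solution $\sum \chi_n z^{-n}$ uniquely. It therefore equals $\exp[\sum_n (2i\zeta)^{-n} \int^w Y_n dw]$, integrated from the initial end. Letting $x \to +\infty$ identifies the limit with~\eqref{eq:Borel}, which proves the statement.

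We will also use \emph{horizontal} lines, traversed in either direction, which avoid the zeros of $P$ and end at singular points. By section~\ref{subsec:Liouville}, $V$ is holomorphic on a thin strip around such a line together with two half-planes $|\re w| > \mathrm{const}$, and decays in the latter. Tilting the line slightly downward, to $\theta = -\epsilon$ or $\theta = -\pi + \epsilon$, therefore makes it a descending line. By the same section, $\psi_\mathrm{i}$ and $\psi_\mathrm{f}$ are the solutions that behave as $\e^{i\zeta w}$ and $\e^{-i\zeta w}$ at the ends of the horizontal line. Neither $F_\gamma$ nor the $c_n$ depend on the small tilt.

\subsection{Convergent Series for the Connection Coefficient}

The Laplace integral can be replaced by a series that needs no analytic continuation. \emph{For any $\sigma > \pi/2d$ and every $\zeta > 0$,}
\begin{equation} \label{eq:factorial}
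F_\gamma = 1 + \sum_{j=0}^\infty \frac{b_j}{z(z+\sigma) \cdots (z+j\sigma)}, \qquad b_j = \sum_{n=0}^j \genfrac{[}{]}{0pt}{}{j}{n} \sigma^{j-n} \e^{i(n+1)\theta} c_{n+1},
\end{equation}
\emph{and the series converges absolutely.} Here $\genfrac{[}{]}{0pt}{}{j}{n}$ are the unsigned Stirling numbers of the first kind.

To see this, put $\xi = 1 - \e^{-\sigma s}$. The disc $|\xi| < 1$ is mapped into $|\im s| < \pi/2\sigma < d$, $\re s > -\sigma^{-1} \log 2$. The expansion $s^n/n! = \sigma^{-n} \sum_j \genfrac{[}{]}{0pt}{}{j}{n} \xi^j/j!$ then gives $B = \sum_j b_j \xi^j/(j! \, \sigma^j)$ in the disc. By~\eqref{eq:Laplace} and Cauchy's estimate, $|dB/d\xi| \le C_\delta |1 - \xi|^{-1-\delta}$ for every $\delta > 0$. Cauchy's formula on the circle $|\xi| = 1 - 1/j$ yields $b_j/(j! \, \sigma^j) = O(j^{-1+\delta})$. On the other hand,
\begin{equation}
\int_0^\infty \e^{-zs} \xi^j ds = \frac{j! \, \sigma^j}{z(z+\sigma) \cdots (z+j\sigma)}, \qquad \int_0^\infty |\e^{-zs}| \, \xi^j ds = O(j^{-\re z/\sigma}).
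\end{equation}
Choosing $\delta < \re z/\sigma$, we may integrate term by term, which proves~\eqref{eq:factorial}. The remainder after $J$ terms is $O(J^{\delta - \re z/\sigma})$.

\subsection{Algorithm}

The computation of the mean number now takes the following steps:
\begin{itemize}
\item determine the exponents~\eqref{eq:exponents} and the real zeros of $P$;
\item select the case from~\eqref{eq:cases} below, or use~\eqref{eq:nobarrier} if there is no barrier;
\item compute the phase integrals~\eqref{eq:formal} along the lines of that case;
\item sum them by~\eqref{eq:Laplace} or~\eqref{eq:factorial};
\item read off $|b|^2$ from the formula of that case, and use~\eqref{eq:NGamma}.
\end{itemize}

\section{Pair Production from Charged Black Holes: Three Cases} \label{sec:RN}

The quartic $P$ is positive at $r = \pm\infty$ and at $r_\pm$, while $P(0) = -Q^2 (l + \frac12)^2 < 0$. Hence it has zeros $t_1 < 0 < t_2 < r_-$. If it has a zero outside $r_+$, it must have two there, counted with multiplicity, and
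\begin{equation} \label{eq:zeros}
t_1 < t_2 < r_- \le r_+ < t_3 \le t_4
\end{equation}
is the complete list. We then say that the mode has a barrier. Every mode with $\omega < qQ/r_+$ has one, because $K$ vanishes at $r = qQ/\omega > r_+$. We treat modes with a barrier and $r_- < r_+$ first, and the remaining ones in section~\ref{subsec:Remaining}.

\subsection{Image of the Upper Half-Plane} \label{subsec:Polygon}

Fix $w(t_3) = 0$, and define the barrier action and a second, real period by
\begin{equation} \label{eq:Sh}
S = 2 \int_{t_3}^{t_4} \frac{\sqrt{-P}}{\Delta} \, dr, \qquad h = \re w(t_2) = -\, \mathrm{p.v.} \int_{t_2}^{t_3} \frac{\sqrt{P}}{\Delta} \, dr.
\end{equation}
As $r$ increases along the real axis, $p$ is multiplied by $-i$ at each simple zero. Also, $w \simeq \pm\alpha_\pm \log(r - r_\pm)$ at the horizons, and $w = -kr - \eta \log r + \mathrm{const} + o(1)$ at infinity. The image of the real axis is therefore as in Table~\ref{tab:boundary}, with
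\begin{equation} \label{eq:heights}
H = \pi\alpha_+, \qquad v_1 = -\frac{S}{2} - \pi\eta, \qquad v_2 = \pi(\alpha_+ - \alpha_-), \qquad v_1 < v_2 < H.
\end{equation}

\begin{table}[htbp]
\caption{The motion of $w$ as $r$ increases along the real axis.} \label{tab:boundary}
\begin{tabular}{lcl}
\hline\hline
interval & \quad $p/|p|$ \quad & image \\
\hline
$(-\infty, t_1)$ & $-1$ & leftward on $\im w = v_1$, from $\re w = +\infty$ to $h$ \\
$(t_1, t_2)$ & $i$ & upward on $\re w = h$, from $\im w = v_1$ to $v_2$ \\
$(t_2, r_-)$ & $1$ & rightward on $\im w = v_2$, from $\re w = h$ to $+\infty$ \\
$(r_-, r_+)$ & $1$ & leftward on the whole line $\im w = H$ \\
$(r_+, t_3)$ & $1$ & rightward on $\im w = 0$, from $\re w = -\infty$ to $0$ \\
$(t_3, t_4)$ & $-i$ & downward on $\re w = 0$, from $\im w = 0$ to $-S/2$ \\
$(t_4, \infty)$ & $-1$ & leftward on $\im w = -S/2$, from $\re w = 0$ to $-\infty$ \\
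\hline\hline
\end{tabular}
\end{table}

This image consists of the boundary of the half-plane $\Pi = \{\im w < H\}$, traversed positively, and the boundaries of the closed half-strips
\begin{equation}
\Sigma_L = \{\re w \le 0, \ -S/2 \le \im w \le 0\}, \qquad \Sigma_R = \{\re w \ge h, \ v_1 \le \im w \le v_2\},
\end{equation}
traversed negatively. If $t_3 = t_4$, then $\Sigma_L$ is a slit. We claim that \emph{$\Sigma_L$ and $\Sigma_R$ are disjoint, and $w$ maps the upper half $r$-plane conformally onto $\Omega = \Pi \setminus (\Sigma_L \cup \Sigma_R)$.}

Take a point $w_*$ that is on none of the three boundaries, and apply the argument principle to $w(r) - w_*$ on a large half-disc indented at $r_\pm$. The images of the three arcs recede to infinity, the large arc closing the contour through the lower part of $\Pi$. So the number of preimages of $w_*$ is
\begin{equation} \label{eq:count}
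\mathbf{1}_\Pi(w_*) - \mathbf{1}_{\Sigma_L}(w_*) - \mathbf{1}_{\Sigma_R}(w_*) \le 1.
\end{equation}
Each point of $\Omega$ thus has one preimage. The other points off the boundaries have none, since the count cannot be negative.

A boundary value $w(r_0)$, with $r_0$ real, cannot be taken at an interior point $r_1$ either. Otherwise, because $w$ is an open map, an open set of values would be taken both near $r_0$ and near $r_1$, contradicting~\eqref{eq:count}. Hence $w$ is a bijection onto $\Omega$, and $\Omega$ is connected. If the half-strips met, their union would run from $\re w = -\infty$ to $+\infty$ and separate the top of $\Pi$ from its bottom. This proves the claim.

The two half-strips can be disjoint only if $h > 0$, $v_1 > 0$ or $v_2 < -S/2$. By~\eqref{eq:heights}, \emph{every mode with a barrier belongs to at least one of the cases}
\begin{equation} \label{eq:cases}
\text{(I)} \ \ h > 0, \qquad \text{(II)} \ \ S < -2\pi\eta, \qquad \text{(III)} \ \ S < 2\pi(\alpha_- - \alpha_+).
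\end{equation}
The ends of $\Omega$ are identified by the local forms of $w$. The far left of the channel $0 < \im w < H$ is $r_+$, the far right of the channel $v_2 < \im w < H$ is $r_-$, and the far region below the half-strips is $r = \infty$.

Two sets of relations will be needed. For $r > t_4$ we have $p^{1/2} = -i|p|^{1/2}$ and $w = -iS/2 - \int_{t_4}^r |p| \, dr/\Delta$. Fixing the phase of $G$ by this last integral, we find from~\eqref{eq:connection} that
\begin{equation} \label{eq:g}
g_- = i \e^{-\zeta S/2} (a u_+ + b u_-), \qquad g_+ = i \e^{\zeta S/2} (\bar{b} u_+ + \bar{a} u_-).
\end{equation}
Between the horizons, Eq.~\eqref{eq:Liouville} is real and $\zeta \im w = \beta/4$. The solutions
\begin{equation} \label{eq:hat}
\hat{u}_\pm = \e^{\pm\beta/4} u_\pm, \qquad \hat{f}_\pm = \e^{\pm\beta/4} f_\pm
\end{equation}
therefore form two complex conjugate pairs there. The factors $\e^{\pm\beta/4}$ come from half a turn around $r_+$, and this is how the horizon monodromy enters.

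\subsection{Case I: The Barrier Integral Alone}

If $h > 0$, the vertical channel $0 < \re w < h$ passes between the half-strips. Continue $r(w)$ across $\im w = H$ by Schwarz reflection. The line $\re w = h/2$ is then a descending line with $\theta = -\pi/2$ and $z = 2\zeta$, for any $d < h/2$. In the $r$-plane it comes from $-i\infty$, passes between the horizons and goes to $+i\infty$.

The final solution is $g_-$. Its reflection $\tilde{g}(w) = \overline{g_-(\bar{w} + 2iH)}$ behaves as $\e^{\beta/2} \e^{i\zeta w}$ at the initial end, so $\psi_\mathrm{i} = \e^{-\beta/2} \tilde{g}$. Between the horizons, Eqs.~\eqref{eq:g} and~\eqref{eq:hat} give
\begin{equation}
g_- = i \e^{-\zeta S/2} \left( a \e^{-\beta/4} \hat{u}_+ + b \e^{\beta/4} \hat{u}_- \right), \qquad \tilde{g} = -i \e^{-\zeta S/2} \left( \bar{a} \e^{-\beta/4} \hat{u}_- + \bar{b} \e^{\beta/4} \hat{u}_+ \right).
\end{equation}
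Taking the Wronskian, we find that the coefficient $F_\mathrm{I}$ of this line satisfies
\begin{equation} \label{eq:X}
\mathcal{X} \equiv \e^{\zeta S} F_\mathrm{I} = |b|^2 - \e^{-\beta} |a|^2.
\end{equation}

The integrands in~\eqref{eq:formal} are holomorphic at $r_+$ and at infinity, and $p \simeq -kr^2$ at both ends of the line. The path can thus be closed on the right and shrunk to a clockwise loop around $[t_3, t_4]$. Since $i\zeta \oint dw = \zeta S$, the quantity $\mathcal{X}$ is the Borel sum of the exponentiated barrier integral,
\begin{equation} \label{eq:barrier}
\exp \oint \Big[ i\zeta + \sum_{j \ge 0} \frac{Y_{2j+1}}{(2i\zeta)^{2j+1}} \Big] dw = \exp \left\{ \zeta S + \frac{1}{2i\zeta} \oint \left[ \frac{(\Delta P')'}{24 p^3} - \frac{1}{4p} \right] dr + \cdots \right\}.
\end{equation}
All its coefficients are complete elliptic integrals, and~\eqref{eq:factorial} applies with any $\sigma > \pi/h$. Finally, solving~\eqref{eq:X} with $|a|^2 = 1 + |b|^2$ gives the mean number and the greybody factor
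\begin{equation} \label{eq:caseI}
\mathcal{N} = \frac{1 - \e^{-\beta}}{\mathcal{X} + \e^{-\beta}}, \qquad \Gamma = \frac{1 - \e^{-\beta}}{\mathcal{X} + 1}.
\end{equation}
The usual WKB expression $\Gamma = 1/(1 + \mathcal{X})$, even when summed to all orders, thus misses exactly the factor $1 - \e^{-\beta}$. Equation~\eqref{eq:caseI} has the same form as the approximate near-extremal formula of Ref.~\cite{Rakic}, but it is an identity and holds at any temperature when $h > 0$.

By~\eqref{eq:cases}, this case includes every mode with $S \ge 2\pi \max(-\eta, \alpha_- - \alpha_+)$. In particular it includes all sufficiently large $l$ at fixed other parameters, since $S \to \infty$ as $l \to \infty$. It also includes every mode with a barrier and $\omega > qQ/r_-$, hence neutral and oppositely charged fields. Indeed, for these modes $qQ < \omega M$, so that $\alpha_+ - \alpha_- = 2M\omega - qQ > 0$ and $\eta > Mk > 0$.

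\subsection{Case II: Strong Coulomb Repulsion}

If $S < -2\pi\eta$, the horizontal lines with $0 < \im w < v_1$ pass above $\Sigma_L$ and below $\Sigma_R$. Traversed rightward, they run from $r_+$ through the upper half-plane to $r = -\infty$. The initial solution is $u_+$. The final one is $g_-$, whose asymptotic form holds in the closed upper half-plane. Equation~\eqref{eq:g} gives $F_\mathrm{II} = i \e^{-\zeta S/2} b$ for their coefficient, and so
\begin{equation} \label{eq:caseII}
|b|^2 = \e^{\zeta S} |F_\mathrm{II}|^2.
\end{equation}

\subsection{Case III: Dominant Inner Horizon}

If $S < 2\pi(\alpha_- - \alpha_+)$, then $\Sigma_R$ lies below $\Sigma_L$, and we use two families of horizontal lines. Those with $0 < \im w < H$ run rightward from $r_+$ to $r_-$; we call their coefficient $F_0$. Those with $v_2 < \im w < -S/2$ join $r = +\infty$ to $r_-$; we call their coefficients $F_\to$ and $F_\gets$ for the rightward and leftward orientations. By~\eqref{eq:defF},
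\begin{equation}
[f_-, u_+] = 2i\zeta F_0, \qquad [f_-, g_+] = 2i\zeta F_\to, \qquad [g_-, f_+] = 2i\zeta F_\gets.
\end{equation}

Between the horizons we have $\hat{f}_- = F_0 \hat{u}_- + D \hat{u}_+$ for some constant $D$, together with the conjugate relation. The Wronskian gives $|F_0|^2 = 1 + |D|^2$, so $F_0$ never vanishes. Undoing~\eqref{eq:hat},
\begin{equation}
f_- = F_0 u_- + D \e^{\beta/2} u_+, \qquad f_+ = \bar{F}_0 u_+ + \bar{D} \e^{-\beta/2} u_-.
\end{equation}
Combining these with~\eqref{eq:g}, we obtain
\begin{equation}
F_\to = i \e^{\zeta S/2} \left( \bar{b} F_0 - \bar{a} D \e^{\beta/2} \right), \qquad \bar{F}_\gets = -i \e^{-\zeta S/2} \left( \bar{b} F_0 - \bar{a} D \e^{-\beta/2} \right).
\end{equation}
The unknown product $\bar{a} D$ cancels in
\begin{equation}
\bar{F}_\gets + \e^{-\zeta S - \beta} F_\to = -i \e^{-\zeta S/2} (1 - \e^{-\beta}) \, \bar{b} F_0.
\end{equation}
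Hence
\begin{equation} \label{eq:caseIII}
|b|^2 = \e^{\zeta S} \, \frac{\left| \bar{F}_\gets + \e^{-\zeta S - \beta} F_\to \right|^2}{(1 - \e^{-\beta})^2 \, |F_0|^2}.
\end{equation}

\subsection{Extremal Black Holes and Modes without a Barrier} \label{subsec:Remaining}

For $|Q| = M$, we have near the horizon
\begin{equation}
w = -\frac{|K(M)|}{r - M} + c \log(r - M) + O(1), \qquad c = (2M\omega - qQ) \operatorname{sgn} K(M),
\end{equation}
and $c$ is the extremal limit of $\alpha_+ - \alpha_-$. A small semicircle above $r = M$ is now mapped to a large arc in the upper half $w$-plane. The argument of section~\ref{subsec:Polygon} therefore holds with $\Pi = \mathbb{C}$, $v_2 = \pi c$ and $h = \re w(t_2)$. The alternatives~\eqref{eq:cases} follow, with $c$ in place of $\alpha_+ - \alpha_-$.

The far region above the half-strips is now the horizon, and $u_+ \simeq \e^{i\zeta w}$ in all of it. In each case one line joins the horizon to infinity through the gap between the half-strips. It is vertical in case I, rightward in case II and leftward in case III. Its initial and final solutions are $u_+$ and $g_-$. Denoting its coefficient by $F_\mathrm{Ex}$, Eq.~\eqref{eq:g} gives
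\begin{equation} \label{eq:extremal}
|b|^2 = \e^{\zeta S} |F_\mathrm{Ex}|^2.
\end{equation}

Lastly, suppose that $P$ has no zero outside $r_+$, for $|Q| \le M$. The exterior real axis is then itself a horizontal line. Traversed inward, it has initial solution $G$, up to a phase, and final solution $u_-$. Since $[u_-, G] = 2i\zeta a$, its coefficient $F_\mathrm{ext}$ gives
\begin{equation} \label{eq:nobarrier}
\Gamma = |F_\mathrm{ext}|^{-2}.
\end{equation}

We have now covered all modes. \emph{For $0 < |Q| \le M$, any $q$, $m$ and $l$, and any $\omega > m$ with $\omega \neq qQ/r_\pm$, at least one of~\eqref{eq:caseI}, \eqref{eq:caseII}, \eqref{eq:caseIII}, \eqref{eq:extremal} and~\eqref{eq:nobarrier} applies. Every $F$ in these formulas is the Borel sum~\eqref{eq:Laplace} of a phase-integral series, and equals the convergent series~\eqref{eq:factorial}, at the physical value $\zeta = 1$.} Of the excluded frequencies, $qQ/r_+$ is the threshold itself. For $r_- < r_+$, the value at $\omega = qQ/r_-$ follows by continuity.

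\section{Comparison with the Riemann Differential Equation} \label{sec:Riemann}

As checks of the signs and exponents, we apply the formulas at $\zeta = 1$ to the near-horizon equation of Refs.~\cite{Chen2012, CIKTW}. It has the form~\eqref{eq:radial} in a coordinate $\rho$, with horizons at $\rho = \pm\rho_h$ and
\begin{equation}
\Delta = \rho^2 - \rho_h^2, \qquad P = Q^2 (\omega Q - q\rho)^2 - \Delta \left[ m^2 Q^2 + \left( l + \tfrac12 \right)^2 \right].
\end{equation}
We take $qQ > 0$, $\omega Q^2 > qQ\rho_h$ and $\alpha_\infty^2 = (q^2 - m^2) Q^2 - (l + \frac12)^2 > 0$. The only zeros of $P$ are then $t_3$ and $t_4$. Infinity is a regular singular point, where $w \simeq -\alpha_\infty \log\rho$.

First let $\rho_h > 0$. Computing $\im w$ on $\rho < -\rho_h$ from both sides gives $S = 2\pi(\alpha_- - \alpha_+ - \alpha_\infty)$, as in case III. That derivation applies with the real intervals $|\rho| < \rho_h$ and $\rho < -\rho_h$ as the two horizontal lines. Since $V$ is real on them, $\bar{F}_\gets = F_\to$. Neither interval has a barrier, and the Gauss connection formula gives
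\begin{equation}
\begin{split}
|F_0|^2 &= \frac{\cosh\pi(\alpha_+ + \alpha_- + \alpha_\infty) \cosh\pi(\alpha_+ + \alpha_- - \alpha_\infty)}{\sinh 2\pi\alpha_+ \sinh 2\pi\alpha_-}, \\
|F_\to|^2 &= \frac{\cosh\pi(\alpha_- + \alpha_\infty + \alpha_+) \cosh\pi(\alpha_- + \alpha_\infty - \alpha_+)}{\sinh 2\pi\alpha_- \sinh 2\pi\alpha_\infty}.
\end{split}
\end{equation}
Moreover,
\begin{equation}
\e^S \frac{(1 + \e^{-S-\beta})^2}{(1 - \e^{-\beta})^2} = \frac{\cosh^2\pi(\alpha_+ + \alpha_- - \alpha_\infty)}{\sinh^2 2\pi\alpha_+}.
\end{equation}
Equation~\eqref{eq:caseIII} therefore yields
\begin{equation}
\mathcal{N} = \frac{\sinh 2\pi\alpha_+ \sinh 2\pi\alpha_\infty}{\cosh\pi(\alpha_+ + \alpha_- - \alpha_\infty) \cosh\pi(\alpha_+ - \alpha_- - \alpha_\infty)},
\end{equation}
which is the near-extremal mean number of Ref.~\cite{CIKTW}.

Next let $\rho_h = 0$. In the variable $1/\rho$, the regular singular point is at the origin and the irregular one is at infinity. The image of the upper half-plane is $\Pi \setminus \Sigma_L$, so case I applies, with $\beta = 4\pi\alpha_\infty$ and $S = 2\pi(qQ - \alpha_\infty)$. Every correction in~\eqref{eq:barrier} vanishes, because the loop can be contracted on the other side of the Riemann sphere. Thus $\mathcal{X} = \e^S$ exactly, and~\eqref{eq:caseI} becomes
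\begin{equation}
\mathcal{N} = \e^{\pi(\alpha_\infty - qQ)} \frac{\sinh 2\pi\alpha_\infty}{\cosh\pi(qQ + \alpha_\infty)}.
\end{equation}
This is the extremal mean number of Refs.~\cite{Chen2012, CIKTW}, obtained here without special functions.

\section{Conclusion} \label{sec:Conclusion}

We have extended the monodromy formula for pair production from the Riemann differential equation to the confluent Heun equation of the general RN black hole. The information that the local exponents fail to supply is carried by phase integrals along at most three oriented lines. Such lines exist for every mode considered, and their series are summable at the physical coupling. In this precise sense the monodromy completes the phase-integral method for RN black holes, as suggested in Ref.~\cite{CIKTW}.

The derivation of the formulas uses only the form~\eqref{eq:radial} and the ordering~\eqref{eq:zeros}. The Kerr-Newman radial equation has the same form, with rotation included in $\Delta$, $K$ and the separation constant. The formulas therefore hold for those of its modes whose quartic has this ordering of zeros, or no zero outside the horizon. Other arrangements of the zeros, such as a complex inner pair, are not treated here.

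Two further limitations should be noted. We have proved that $h > 0$ suffices for the barrier integral alone to be exact, but not that it is necessary. Also, the bound on the rate of convergence of~\eqref{eq:factorial} is algebraic, and it is weak when the line is nearly horizontal or the channel is narrow. We make no claim of numerical efficiency over the series of Ref.~\cite{MST}. The massive Dirac equation has a quartic of the same form at leading order, and is a natural next application.

\begin{thebibliography}{99}

\bibitem{Schwinger}
J.~S.~Schwinger, ``On gauge invariance and vacuum polarization,'' Phys. Rev. \textbf{82} (1951), 664.

\bibitem{Hawking}
S.~W.~Hawking, ``Particle creation by black holes,'' Commun. Math. Phys. \textbf{43} (1975), 199.

\bibitem{Gibbons}
G.~W.~Gibbons, ``Vacuum polarization and the spontaneous loss of charge by black holes,'' Commun. Math. Phys. \textbf{44} (1975), 245.

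\bibitem{Castro}
A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, ``Black hole scattering from monodromy,'' Class. Quant. Grav. \textbf{30} (2013), 165005 [arXiv:1304.3781].

\bibitem{CIKTW}
C.-M.~Chen, T.~Ishige, S.~P.~Kim, A.~Takayasu and C.-Y.~Wei, ``Monodromy approach to pair production of charged black holes and electric fields,'' arXiv:2210.14792.

\bibitem{Chen2012}
C.-M.~Chen, S.~P.~Kim, I.-C.~Lin, J.-R.~Sun and M.-F.~Wu, ``Spontaneous pair production in Reissner-Nordstr\"om black holes,'' Phys. Rev. D \textbf{85} (2012), 124041 [arXiv:1202.3224].

\bibitem{KimPage}
S.~P.~Kim and D.~N.~Page, ``Improved approximations for fermion pair production in inhomogeneous electric fields,'' Phys. Rev. D \textbf{75} (2007), 045013.

\bibitem{MST}
S.~Mano, H.~Suzuki and E.~Takasugi, ``Analytic solutions of the Teukolsky equation and their low frequency expansions,'' Prog. Theor. Phys. \textbf{95} (1996), 1079.

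\bibitem{CunhaNovaes}
B.~Carneiro da Cunha and F.~Novaes, ``Kerr scattering coefficients via isomonodromy,'' JHEP \textbf{11} (2015), 144.

\bibitem{BILT}
G.~Bonelli, C.~Iossa, D.~Panea Lichtig and A.~Tanzini, ``Exact solution of Kerr black hole perturbations via CFT$_2$ and instanton counting: Greybody factor, quasinormal modes, and Love numbers,'' Phys. Rev. D \textbf{105} (2022), 044047.

\bibitem{BPT}
G.~Bonelli, G.~Prieto-Varela and A.~Tanzini, ``Revisiting the greybody factor of near-extremal black holes: Heun analysis and Schwarzian corrections,'' arXiv:2612.36954.

\bibitem{Rakic}
I.~Rakic, ``Revisiting pair creation and vacuum decay of large charged black holes,'' arXiv:2612.04744.

\bibitem{Khriplovich}
I.~B.~Khriplovich, ``Particle creation by charged black holes,'' Phys. Rept. \textbf{320} (1999), 37.

\bibitem{Miyachi}
T.~Miyachi, R.~Namba, H.~Omiya and N.~Oshita, ``Path to an exact WKB analysis of black hole quasinormal modes,'' arXiv:2503.17245.

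\bibitem{HatsudaShiga}
Y.~Hatsuda and T.~Shiga, ``Exact WKB and quantum periods for extremal black hole quasinormal modes,'' arXiv:2605.01321.

\bibitem{LoChiatto}
P.~Lo Chiatto, S.~Schenk, N.~Wagner and F.~Yu, ``Zero-damped modes of near-extremal Reissner-Nordstr\"om black holes from exact WKB,'' arXiv:2609.02816.

\bibitem{GrassiJia}
A.~Grassi and H.~F.~Jia, ``Resurgence of black holes in thermal OPE,'' arXiv:2610.37554.

\bibitem{Dunham}
J.~L.~Dunham, ``The Wentzel-Brillouin-Kramers method of solving the wave equation,'' Phys. Rev. \textbf{41} (1932), 713.

\bibitem{IyerWill}
S.~Iyer and C.~M.~Will, ``Black-hole normal modes: A WKB approach. I,'' Phys. Rev. D \textbf{35} (1987), 3621.

\bibitem{DLS}
T.~M.~Dunster, D.~A.~Lutz and R.~Sch\"afke, ``Convergent Liouville-Green expansions for second-order linear differential equations, with an application to Bessel functions,'' Proc. R. Soc. Lond. A \textbf{440} (1993), 37.

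\bibitem{Nemes}
G.~Nemes, ``On the Borel summability of WKB solutions of certain Schr\"odinger-type differential equations,'' J. Approx. Theory \textbf{265} (2021), 105562 [arXiv:2004.13367].

\bibitem{Voros}
A.~Voros, ``The return of the quartic oscillator. The complex WKB method,'' Ann. Inst. H. Poincar\'e A \textbf{39} (1983), 211.

\bibitem{GMN}
D.~Gaiotto, G.~W.~Moore and A.~Neitzke, ``Wall-crossing, Hitchin systems, and the WKB approximation,'' Adv. Math. \textbf{234} (2013), 239.

\bibitem{IwakiNakanishi}
K.~Iwaki and T.~Nakanishi, ``Exact WKB analysis and cluster algebras,'' J. Phys. A \textbf{47} (2014), 474009 [arXiv:1401.7094].

\bibitem{Allegretti}
D.~G.~L.~Allegretti, ``Voros symbols as cluster coordinates,'' J. Topol. \textbf{12} (2019), 1031 [arXiv:1802.05479].

\bibitem{Neitzke}
A.~Neitzke, ``Greybody factors at large imaginary frequencies,'' arXiv:hep-th/0304080.

\bibitem{Olver}
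F.~W.~J.~Olver, {\sl Asymptotics and Special Functions}, (A K Peters, Wellesley, 1997).

\end{thebibliography}

\end{document}
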